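\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\ii{\mathrm i}
\def\la{\lambda}
\def\La{\Lambda}
\def\flag{\operatorname{flag}}
\def\up{\operatorname{up}}
\def\Cov{\operatorname{Cov}}

\begin{document}
\title{Face Numbers of Random Polytopes, Exponential Matrices,
and Even Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expected number of $k$-faces of the convex hull of $n$ uniform random
points in a $d$-polytope $P$ is asymptotic to $c(d,k)\flag(P)(\log n)^{d-1}$.
We determine the constants $c(d,k)$ for all $d$ and $k$, show that they are
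rational polynomials in $\pi^2$, and find their rate of growth relative to
$c(d,0)$ as $d\to\infty$. We also express the expected face numbers of a
$d$-dimensional random convex chain exactly in terms of generalized
harmonic numbers.
\end{abstract}

\section{Introduction}
Let $P_n$ be the convex hull of $n$ independent uniform random points in
a convex polytope $P$ of dimension $d\ge2$, and let $f_k$ count faces of
dimension $k$. M. Reitzner \cite{R} proved that for $0\le k\le d-1$,
\begin{equation}
\label{reitzner}
\E f_k(P_n)=c(d,k)\flag(P)(\log n)^{d-1}(1+o(1))
\end{equation}
as $n\to\infty$ (see also \cite[\S1]{RSW}). Here $\flag(P)$ is the number
of chains $F_0\subset\dots\subset F_{d-1}$ of faces of $P$ with
$\dim F_i=i$, and $c(d,k)$ does not depend on $P$. The planar case goes
back to R\'enyi and Sulanke \cite{RS}. Our subject is the value of $c(d,k)$.

The two extreme cases are older than (\ref{reitzner}). By work of
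Affentranger and Wieacker \cite{AW} and of B\'ar\'any and Buchta \cite{BB},
\begin{equation}
\label{known}
c(d,0)=\frac1{(d-1)!\,(d+1)^{d-1}}\quad\text{and}\quad
c(d,d-1)=\frac{d^d}{d!^2}\,V_{d-1},
\end{equation}
where $V_m$ is the mean volume of a random simplex in an $m$-simplex of
volume 1. The value $V_3=\frac{13}{720}-\frac{\pi^2}{15015}$ can be found
in \cite{BR}, and D. Beck \cite{Be} has obtained $V_4,V_5,V_6$ by computer
algebra. The Dehn--Sommerville equations reduce the $c(d,k)$ to
$\lfloor d/2\rfloor$ unknowns, so (\ref{known}) settles the problem for
$d\le5$. They also give $c(d,d-2)=\frac d2c(d,d-1)$. As far as we know, no
value of $c(d,k)$ with $d\ge6$ and $1\le k\le d-3$ has been found.

Reitzner proved a companion to (\ref{reitzner}) for smooth convex bodies and
asked for the constants in it. They were determined by Z. Kabluchko \cite{K},
using angles of random simplices with rotation-invariant distributions.
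Here we solve the corresponding problem for polytopes.

By an exponential vector or matrix we mean one whose entries are independent,
with density $e^{-t}$ on $(0,\infty)$. Let $M$ be a $d\times d$ exponential
matrix, let $\nu$ be the number of positive entries in the first column of
$M^{-1}$, and put
\[
D_{d,j}=\E\bigl[\,|\det M|;\ \nu=j\,\bigr],
\]
where $\E[Z;B]$ is the integral of $Z$ over the event $B$.

\begin{thm}
\label{main}
For $d\ge2$ and $0\le k\le d-1$,
\[
c(d,k)=\frac1{d!^2}\sum_{j=1}^{d-1}\binom{j}{d-1-k}D_{d,j}.
\]
\end{thm}

The numbers $D_{d,j}$ can be evaluated in finite terms. For $1\le j\le d-1$
define rational functions of $\la_1,\dots,\la_{d-1}$ by setting $\la_d=1$ and
\[
q_j=\sum_{a=d-j+1}^d\frac{\la_a^d}{\prod_{b\ne a}(\la_a-\la_b)},\qquad
R_{d,j}=q_j\det\left(\frac{\partial^2q_j}{\partial\la_a\partial\la_b}
\right)_{1\le a,b\le d-1}.
\]
In \S3 we define algebraic operators $I_1,\dots,I_{d-1}$. To apply $I_a$, one
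expands in partial fractions with respect to $\la_a$ and replaces each term
by an explicit finite sum involving harmonic numbers and even zeta values.

\begin{thm}
\label{eval}
For $1\le j\le d-1$,
\begin{align*}
D_{d,j}&=(d-1)!\binom dj\int_{(-\infty,0)^{d-j}\times(0,\infty)^{j-1}}
R_{d,j}\,d\la_1\cdots d\la_{d-1}\\
&=(-1)^{d-j}(d-1)!\binom dj\,I_{d-1}\cdots I_2I_1R_{d,j}.
\end{align*}
All the numbers $D_{d,j}$ and $c(d,k)$ lie in
$\Q+\Q\pi^2+\dots+\Q\pi^{2\lfloor d/2\rfloor-2}$.
\end{thm}

\begin{rem}
For $k=0$ and $k=d-1$ these theorems give back (\ref{known}). We show in
\S5 that the $D_{d,j}$ are rational multiples of the section integrals into
which Beck \cite{Be} divides $V_{d-1}$. Combining his values with
Theorem \ref{main} gives the first constant not covered by (\ref{known}):
\[
c(6,1)=\frac{15132911}{968083200000}
-\frac{1394234873\,\pi^2}{4968817517664000}
+\frac{811\,\pi^4}{2005604901300}.
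\]
\end{rem}

The integral in Theorem \ref{eval} can also be estimated in high dimensions.

\begin{thm}
\label{large}
For each fixed $k\ge0$,
\[
\lim_{d\to\infty}\left(\frac{c(d,k)}{c(d,0)}\right)^{1/d}
=\frac{(k+1)^{k+1}}{k!\,e^k}.
\]
\end{thm}

Thus $2c(d,1)/c(d,0)$, the limiting mean degree of a vertex, is
$(4/e+o(1))^d$.

We deduce Theorem \ref{main} from an exact formula. Let $\Delta$ be a simplex
with vertices $v_0,\dots,v_d$, and let $C_n$ be the convex hull of
$v_1,\dots,v_d$ and $n$ independent uniform random points in $\Delta$. For
$d=2$ this is the random convex chain; see \cite{BT,Bu1,Bu2}. Write $h_m$
for the complete symmetric function of degree $m$, with the convention that
$h_m$ of an empty list is 0 if $m>0$.

\begin{thm}
\label{chain}
For $n\ge1$ and $0\le k\le d-1$,
\[
\E f_k(C_n)=\delta_{k,d-1}+\sum_{m=1}^db(d,k,m)\,
h_{m-1}\left(\frac1m,\frac1{m+1},\dots,\frac1n\right),
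\]
where the coefficients $b(d,k,m)\in\Q[\pi^2]$ are independent of $n$ and are
given by equation (\ref{bdef}) below. In particular,
\begin{equation}
\label{vertices}
\E f_0(C_n)=d+\sum_{m=1}^d\binom{d-1}{m-1}\frac{m!}{(d+1)^{m-1}}\,
h_{m-1}\left(\frac1m,\dots,\frac1n\right).
\end{equation}
\end{thm}

\begin{rem}
Let $H_n^{(r)}=\sum_{s=1}^ns^{-r}$ and $H_n=H_n^{(1)}$. For $d=2$, equation
(\ref{vertices}) says that on average $(2H_n+1)/3$ of the random points are
vertices of $C_n$, a result of Buchta \cite{Bu2}. For $d=3$ the average is
\[
\frac{3H_n^2+3H_n^{(2)}+7H_n+3}{16}.
\]
\end{rem}

The difficulty with intermediate $k$ is that the condition for $k+1$ points
to span a face involves a whole family of hyperplanes, while for a facet it
involves only one. We get around this by assigning every face to a single
facet, using the classical count of the faces of a simple polyhedron by their
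lowest vertices (see \cite{Br}, and \cite{WW} for another use of $h$-vectors
in geometric probability). Here ``lowest'' refers to the lexicographic order.
That order is preserved by the diagonal scalings which fix a corner of
$\Delta$, so the combinatorial data separate from the dependence on $n$.
Apart from standard facts, the only result we assume in proving the theorems
is (\ref{reitzner}), which lets us pass from a simplex to an arbitrary
polytope.

\section{Symmetric functions and integrals}
The elementary and complete symmetric functions of $x_1,\dots,x_N$ are
defined by
\[
\sum_{m\ge0}e_mt^m=\prod_{a=1}^N(1+tx_a),\qquad
\sum_{m\ge0}h_mt^m=\prod_{a=1}^N\frac1{1-tx_a}
=\exp\Bigl(\sum_{r\ge1}\frac{t^r}r\sum_{a=1}^Nx_a^r\Bigr).
\]
At reciprocals of consecutive integers they are polynomials in generalized
harmonic numbers; see \cite[Ch. I, \S2]{M} or \cite[\S2]{H} for the
polynomials involved. The last expression shows that for fixed $s,m\ge1$,
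\begin{equation}
\label{hasym}
h_m\left(\frac1s,\dots,\frac1n\right)
=\frac{(\log n)^m}{m!}+O((\log n)^{m-1}).
\end{equation}
For $a\in(0,\infty)^m$ we write $u=u(a)=\prod_{i=1}^m(1+a_i)^{-1}$.

\begin{lem}
\label{beta}
For $m\ge1$ and $1\le s\le n$,
\[
\binom ns\int_{(0,\infty)^m}u^{s+1}(1-u)^{n-s}\,da
=\frac1s\,h_{m-1}\left(\frac1s,\dots,\frac1n\right).
\]
\end{lem}
\begin{proof}
Put $t_i=(1+a_i)^{-1}$, so that $da=u^{-2}dt$. A product of $m$ independent
uniform variables on $(0,1)$ has density $(-\log u)^{m-1}/(m-1)!$. Hence the
integral is the coefficient of $x^{m-1}$ in
\[
\int_0^1u^{s-1-x}(1-u)^{n-s}\,du=\frac{(n-s)!}{\prod_{r=s}^n(r-x)}
=\frac1{s\binom ns}\prod_{r=s}^n\frac1{1-x/r}.\qedhere
\]
\end{proof}

For $\la\in\R^m$ and an exponential vector $\xi\in\R^m$, let
\[
q(\la)=\E\max(\la\cdot\xi,0),\qquad\omega(\la)=\Prob(\la\cdot\xi<0).
\]

\begin{lem}
\label{rational}
If the $\la_a$ are distinct and nonzero, then
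\[
q(\la)=\sum_{\la_a>0}\frac{\la_a^m}{\prod_{b\ne a}(\la_a-\la_b)},\qquad
\omega(\la)=\sum_{\la_a<0}\frac{\la_a^{m-1}}{\prod_{b\ne a}(\la_a-\la_b)}.
\]
\end{lem}
\begin{proof}
With $w_a=\la_a^{m-1}/\prod_{b\ne a}(\la_a-\la_b)$ and $t$ purely imaginary,
partial fractions give
\[
\E e^{t\la\cdot\xi}=\prod_a\frac1{1-t\la_a}=\sum_a\frac{w_a}{1-t\la_a}.
\]
So the law of $\la\cdot\xi$ is the linear combination, with coefficients
$w_a$, of the laws of $\la_a\xi_1$. Both formulas follow.
\end{proof}

The next lemma is an explicit form of the classical keyhole contour method.
Let $\partial$ denote differentiation of polynomials in one variable, and let
\[
T(t)=\frac{2\pi\ii t}{e^{2\pi\ii t}-1}
=1-\pi\ii t-2\sum_{r\ge1}\zeta(2r)t^{2r}.
\]
For a polynomial $p$ and an integer $N\ge1$, define
\begin{align}
\label{J0}
J_0(p;w,\ell)&=-\int_0^\ell(T(\partial)p)(t)\,dt,\\
\label{JN}
J_N(p;w,\ell)&=\frac1{N(-w)^N}\sum_{r=0}^{N-1}(-1)^r
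e_r\left(1,\frac12,\dots,\frac1{N-1}\right)(\partial^rT(\partial)p)(\ell).
\end{align}

\begin{lem}
\label{keyhole}
Fix $\theta\in\R$, and take logarithms with imaginary part in
$[\theta,\theta+2\pi)$. Let $F(z)=\sum_kr_k(z)(\log z)^k$ be a finite sum,
where the $r_k$ are rational functions with complex coefficients, and suppose
$F$ is absolutely integrable on the ray $\arg z=\theta$. Then each $r_k$ is
regular at $0$ and is $O(z^{-2})$ at infinity. Moreover, if we write
\[
F(z)=\sum_{w\ne0}\sum_{N\ge0}\frac{p_{w,N}(\log z)}{(z-w)^{N+1}}
\]
by expanding the $r_k$ in partial fractions, then
\[
\int_0^{\infty e^{\ii\theta}}F(z)\,dz=\sum_{w,N}J_N(p_{w,N};w,\log w).
\]
\end{lem}
\begin{proof}
If the largest order of a pole of the $r_k$ at 0 were $N\ge1$, we would have
$F(z)=z^{-N}(p(\log z)+o(1))$ as $z\to0$, with $p$ a nonzero polynomial. This
contradicts integrability. The same reasoning applies at infinity.

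Although an individual $r_k$ may have a pole on the ray, the meromorphic
continuation of $F$ across the ray has none there, since $F$ is integrable.
We may therefore turn the ray to the angle $\theta-\epsilon$, where
$\epsilon>0$ is so small that no $r_k$ has a pole with argument in
$[\theta-\epsilon,\theta)$. This changes neither the integral nor the values
$\log w$ at the poles.

Let $G_k(\ell)=-J_0(t^k;w,\ell)$, which does not depend on $w$. Since
$\partial G_k=T(\partial)\ell^k$, we have
$G_k(\ell+2\pi\ii)-G_k(\ell)=2\pi\ii\ell^k$. Integrating
$\sum_kr_k(z)G_k(\log z)$ over a keyhole contour around the new ray gives
\[
\int_0^{\infty e^{\ii\theta}}F(z)\,dz
=-\sum_{w\ne0}\operatorname*{Res}_{z=w}\sum_kr_k(z)G_k(\log z).
\]
The terms with simple poles contribute (\ref{J0}). For $N\ge1$ and any
polynomial $G$, the residue of $G(\log z)/(z-w)^{N+1}$ at $w$ is
\[
\frac{\partial(\partial-1)\cdots(\partial-N+1)G}{N!\,w^N}(\log w)
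=-\frac1{N(-w)^N}\Bigl(\prod_{s=1}^{N-1}\Bigl(1-\frac\partial s\Bigr)
\partial G\Bigr)(\log w),
\]
and expanding the product gives (\ref{JN}).
\end{proof}

\section{Exponential matrices}
In this section $M$ is an $m\times m$ exponential matrix with $m\ge2$, $\La$
is the first column of $M^{-1}$, and $\nu$ is the number of positive entries
of $\La$. Almost surely no entry of $\La$ is zero, and then
$1\le\nu\le m-1$ because $\La$ is orthogonal to the second row of $M$.
Permuting the columns of $M$ permutes the entries of $\La$ and leaves
$|\det M|$ unchanged.

The function $q$ is the support function of a zonoid, and the following
result refines Vitale's formula \cite{V} for an expected absolute determinant
as the volume of a zonoid.

\begin{prop}
\label{hessian}
Let $\varepsilon=\pm1$, and let $\phi$ be a bounded measurable function on
$\R^m$ with $\phi(t\la)=\phi(\la)$ for $t>0$. Then
\[
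\E\bigl[\,|\det M|\,\phi(\La);\ \varepsilon\La_m>0\,\bigr]
=(m-1)!\int_{\R^{m-1}}\phi(\la)\,q(\la)
\det\left(\frac{\partial^2q(\la)}{\partial\mu_a\partial\mu_b}\right)d\mu,
\]
where $\la=(\mu,\varepsilon)$. The integral converges absolutely.
\end{prop}
\begin{proof}
We may assume $\phi\ge0$. Let $\xi$ be the first row of $M$, and write the
remaining rows as $(A\mid b)$ with $A$ square. They annihilate
$\la=(\mu,\varepsilon)$ exactly when $b=-\varepsilon A\mu$. For this $\la$
we have $\La=\la/(\la\cdot\xi)$ and $|\det M|=|\det A|\,|\la\cdot\xi|$.
Taking the expectation over $\xi$ turns the left-hand side into
$\E[\,|\det A|\,\phi(\la)q(\la)]$.

Let $\rho$ be the density of an exponential vector in $\R^m$. Changing
variables from $b$ to $\mu$ produces a second factor $|\det A|$, and we get
\[
\int\phi(\la)q(\la)\int(\det A)^2
\prod_{\text{rows $\alpha$ of $A$}}\rho(\alpha,-\varepsilon\alpha\cdot\mu)
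\,dA\,d\mu.
\]
Expanding $(\det A)^2$ shows that the inner integral is $(m-1)!\det W$, where
\begin{equation}
\label{W}
W_{ab}=\int_{\R^{m-1}}\alpha_a\alpha_b\,
\rho(\alpha,-\varepsilon\alpha\cdot\mu)\,d\alpha.
\end{equation}
On the other hand,
\[
\frac{\partial q(\la)}{\partial\mu_a}=\int_{\R^{m-1}}\alpha_a
\int_{-\alpha\cdot\mu}^\infty\rho(\alpha,\varepsilon t)\,dt\,d\alpha.
\]
For $\mu\ne0$ we can differentiate again, by dominated convergence, and we
find $\partial^2q/\partial\mu_a\partial\mu_b=W_{ab}$.
\end{proof}

We now define the operators of Theorem \ref{eval}, in which $m=d$. Set
$\la_m=1$ and $\ell_m=0$. For $1\le a\le m$ let $\A_a$ be the
$\Q[\pi\ii]$-algebra generated by
\[
\la_b^{\pm1},\quad\ell_b,\quad(\la_b-\la_c)^{-1}\qquad(a\le b<c\le m),
\]
where the $\la_b$ and $\ell_b$ with $b<m$ are indeterminates. Thus
$\A_m=\Q[\pi\ii]$. By partial fractions, $\A_a$ is a free
$\A_{a+1}[\ell_a]$-module for $a<m$, with a basis consisting of the powers
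$\la_a^s$ ($s\in\mathbb Z$) and the fractions $(\la_a-\la_b)^{-N-1}$
($b>a$, $N\ge0$). Let $I_a:\A_a\to\A_{a+1}$ be the $\A_{a+1}$-linear map with
\[
I_a\bigl(\la_a^s\,p(\ell_a)\bigr)=0,\qquad
I_a\left(\frac{p(\ell_a)}{(\la_a-\la_b)^{N+1}}\right)=J_N(p;\la_b,\ell_b)
\]
for every polynomial $p$ with rational coefficients.

\begin{prop}
\label{iterate}
Let $1\le j\le m-1$, and let $R\in\A_1$ be a rational function of
$\la_1,\dots,\la_{m-1}$ over $\Q$ that is absolutely integrable on
$\Omega=(-\infty,0)^{m-j}\times(0,\infty)^{j-1}$. Then
\[
\int_\Omega R\,d\la_1\cdots d\la_{m-1}=(-1)^{m-j}I_{m-1}\cdots I_1R,
\]
and this number lies in $\Q+\Q\pi^2+\dots+\Q\pi^{2\lfloor m/2\rfloor-2}$.
\end{prop}
\begin{proof}
Regard elements of $\A_1$ as functions on $\Omega$ by putting
$\ell_a=\log|\la_a|+\ii\theta_a$, where $\theta_a=-\pi$ for $a\le m-j$ and
$\theta_a=0$ otherwise. Note that $\theta_b\in[\theta_a,\theta_a+2\pi)$
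whenever $b>a$.

We integrate over $\la_1,\la_2,\dots$ in turn. Suppose the first $a-1$
integrations have produced a function equal almost everywhere to $F\in\A_a$.
By Fubini's theorem, for almost all values of the later variables (which we
may take to be distinct) $F$ is absolutely integrable in $\la_a$. By
Lemma \ref{keyhole}, the terms $\la_a^sp(\ell_a)$ in $F$ then add up to zero,
and the integral of $F$ from 0 to $\infty e^{\ii\theta_a}$ is $I_aF$. For each
of the $m-j$ negative variables the orientation must be reversed. This proves
the formula.

Give $\pi\ii$ and each $\ell_b$ degree 1. The operator $T(\partial)$ is a
rational power series in $\pi\ii\partial$, so it does not raise the degree.
Hence (\ref{JN}) does not raise the degree, and (\ref{J0}) raises it by at
most 1. In the last step (\ref{J0}) vanishes, since $\ell_m=0$. The integral
is therefore a rational polynomial in $\pi\ii$ of degree at most $m-2$. As it
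equals its own real part, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eval}]
The $\binom dj$ sign patterns of $\La$ with $\nu=j$ contribute equally to
$D_{d,j}$. Apply Proposition \ref{hessian} with $m=d$, $\varepsilon=1$, and
$\phi$ the indicator of the pattern whose positive entries are the last $j$.
On that orthant $q=q_j$ by Lemma \ref{rational}, which gives the first
equation. Proposition \ref{iterate} gives the second, together with the form
of $D_{d,j}$. The statement about $c(d,k)$ will follow from
Theorem \ref{main}.
\end{proof}

Since $\omega$ is also rational on each orthant, the same argument shows that
\begin{equation}
\label{omegamoments}
\E\bigl[\,|\det M|\,\omega(\La)^r;\ \nu=j\,\bigr]\in\Q[\pi^2]
\end{equation}
for all integers $r\ge0$. For the extreme values of $j$ the integrals are
elementary.

\begin{lem}
\label{extreme}
We have $D_{m,1}=m\cdot m!/(m+1)^{m-1}$, and for $r\ge0$,
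\begin{multline*}
\E\bigl[\,|\det M|\,\omega(\La)^r;\ \nu=m-1\,\bigr]\\
=m\cdot m!\left[\frac1{(m+r+1)^{m-1}}
-\frac r{m+r-1}\cdot\frac1{(m+r)^{m-1}}\right].
\end{multline*}
\end{lem}
\begin{proof}
Let $x\in(0,\infty)^{m-1}$ and $u=u(x)$. Lemma \ref{rational} and the identity
$q(\la)-q(-\la)=\sum\la_a$ give
\[
q(-x,1)=\omega(x,-1)=u,\qquad q(x,-1)=u-1+\sum_ax_a.
\]
The Hessian of $u$ has entries $(1+\delta_{ab})u/((1+x_a)(1+x_b))$, so its
determinant is $mu^{m+1}$. There are $m$ sign patterns in each case. By
Proposition \ref{hessian} the two expectations are $m\cdot m!$ times
\[
\int u^{m+2}\,dx\quad\text{and}\quad
\int\Bigl(u-1+\sum_ax_a\Bigr)u^{m+r+1}\,dx
\]
respectively. Now use $\int u^p\,dx=(p-1)^{1-m}$ and
$\int x_au^p\,dx=(p-1)^{1-m}/(p-2)$.
\end{proof}

\section{Convex chains and face numbers}
Let $\xi_{il}$ ($0\le i\le d$, $1\le l\le n$) be the entries of an exponential
matrix, and let $X_l\in\Delta$ have barycentric coordinates proportional to
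$(\xi_{0l},\dots,\xi_{dl})$. The points $X_l$ are independent and uniform in
$\Delta$. Almost surely any $d+1$ of the points $X_l$, $v_i$ are affinely
independent, and we assume this from now on. In particular $C_n$ is
simplicial. We call its facet with vertices $v_1,\dots,v_d$ the base.

Identify $a\in\R^d$ with the affine function whose values at
$v_0,v_1,\dots,v_d$ are $-1,a_1,\dots,a_d$. The functions of this kind that
are nonnegative on $C_n$ form the $d$-dimensional polyhedron
\[
Q=\{a\in\R^d:\ a_i\ge0\text{ for all }i,\ \sigma_l(a)\ge0\text{ for all }l\},
\qquad\sigma_l(a)=\sum_{i=1}^da_i\xi_{il}-\xi_{0l}.
\]
At most $d$ of these inequalities are tight at any point, so $Q$ is simple.
For a vertex $v$ of $Q$, let $\up(v)$ be the number of edges at $v$, bounded
or not, along which $a$ increases in the lexicographic order as we leave $v$.

\begin{lem}
\label{count}
For $0\le k\le d-1$,
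\[
f_k(C_n)=\delta_{k,d-1}+\sum_{\text{vertices $v$ of $Q$}}\binom{\up(v)}{d-1-k}.
\]
\end{lem}
\begin{proof}
A facet of $C_n$ other than the base contains an interior point of $\Delta$.
An affine function that defines this facet and is nonnegative on $C_n$ must
therefore be negative at $v_0$, so a multiple of it lies in $Q$. Every proper
face $F$ other than the base lies in such a facet. Hence the map sending $F$
to the set of $a\in Q$ that vanish on $F$ is a bijection from the $k$-faces
of $C_n$, base excluded, to the $(d-1-k)$-faces of $Q$.

As the coordinates are bounded below on $Q$, each nonempty face of $Q$ has a
lexicographically least point, and this point is a vertex. The $i$-faces
through a vertex $v$ correspond to the sets of $i$ edges at $v$, and $v$ is
least in such a face exactly when all these edges are increasing. So $v$ is
least in $\binom{\up(v)}i$ faces of dimension $i$.
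\end{proof}

For $1\le m\le d$ let $M$, $\La$ and $\nu$ be as in \S3 (for $m=1$ we have
$\nu=1$ and $\omega(\La)=0$). Define
\[
A_{d,m}(z)=\sum_{r=0}^{d-m}\binom{m-1+r}r z^{d-m-r}\,
\E\Bigl[\,|\det M|\,z^\nu\bigl(1+(z-1)\omega(\La)\bigr)^r\Bigr]
\]
and
\begin{equation}
\label{bdef}
b(d,k,m)=\frac{A_{d,m}^{(d-1-k)}(1)}{m\,(d-1-k)!},
\end{equation}
where the superscript denotes a derivative.

\begin{prop}
\label{upgen}
Let $Q^{[m]}$ be the set of vertices of $Q$ with exactly $m$ nonzero
coordinates. For $1\le m\le d$,
\[
\E\sum_{v\in Q^{[m]}}z^{\up(v)}
=\frac{A_{d,m}(z)}m\,h_{m-1}\left(\frac1m,\dots,\frac1n\right).
\]
\end{prop}
\begin{proof}
At a vertex in $Q^{[m]}$ exactly $m$ of the $\sigma_l$ vanish, so both sides
are zero if $n<m$. Let $n\ge m$. Fix the set $S$ of nonzero coordinates, and
let $s=\min S$. At the cost of a factor $\binom nm$ we may suppose that the
vanishing forms are $\sigma_1,\dots,\sigma_m$. Put
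$\xi_i=(\xi_{i1},\dots,\xi_{im})$, and let $M$ be the matrix with rows
$\xi_i$, $i\in S$, in increasing order of $i$. The only candidate for our
vertex is the solution $a=(a_i)_{i\in S}$ of $aM=\xi_0$.

On the set where all $a_i>0$, the pair $(M,a)$ has density
\[
|\det M|\exp\Bigl(-\sum_{i\in S}(1+a_i)\sum_{l=1}^m\xi_{il}\Bigr).
\]
Given $(M,a)$, the other $n-m$ inequalities $\sigma_l\ge0$ hold independently,
each with probability $1-u$, where $u=u(a)$. Now multiply row $i$ of $M$ by
$1+a_i$, for each $i\in S$. This substitution contributes a factor $u^{m+1}$,
and it changes $\La$ only by a positive scalar. So by Lemma \ref{beta}, for
any bounded $\phi$ invariant under positive scalars, the expected sum of
$\phi(\La)$ over the vertices with support $S$ is
\begin{equation}
\label{separate}
\frac1m\,h_{m-1}\left(\frac1m,\dots,\frac1n\right)
\E\bigl[\,|\det M|\,\phi(\La)\bigr].
\end{equation}

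It remains to find $\up(v)$. The functions $\sigma_1,\dots,\sigma_m$ and
$a_i$ ($i\notin S$) are affine coordinates centered at $v$. Along each edge
at $v$, one of them increases and the others stay zero. By the definition of
$\La$ we have, identically on $\R^d$,
\[
a_s=\La\cdot\xi_0+\sum_{l=1}^m\La_l\sigma_l
-\sum_{i\notin S}(\La\cdot\xi_i)a_i.
\]
The $s-1$ edges that belong to $a_1,\dots,a_{s-1}$ are increasing. Along any
other edge the first coordinate to change is almost surely $a_s$. Thus the
edge of $\sigma_l$ is increasing exactly when $\La_l>0$, and for $i>s$,
$i\notin S$, the edge of $a_i$ is increasing exactly when $\La\cdot\xi_i<0$.
There are $r=d-m-s+1$ indices $i$ of the last kind. The corresponding rows
$\xi_i$ are independent of each other and of all the variables used to derive
(\ref{separate}). Averaging $z^{\up(v)}$ over them gives
\[
\phi(\La)=z^{d-m-r}z^\nu\bigl(1+(z-1)\omega(\La)\bigr)^r.
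\]
Finally, there are $\binom{d-s}{m-1}=\binom{m-1+r}r$ sets $S$ with least
element $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Since $0\notin Q$, every vertex of $Q$ lies in some $Q^{[m]}$ with $m\ge1$.
The general formula follows from Lemma \ref{count} on differentiating
Proposition \ref{upgen} at $z=1$, and $b(d,k,m)\in\Q[\pi^2]$ by
(\ref{omegamoments}).

Now let $k=0$. We have $A_{d,1}(z)=z+\dots+z^d$, so $b(d,0,1)=d+1$. If $m\ge2$
then $\nu\le m-1$, so $A_{d,m}$ has degree at most $d-1$, and $m\,b(d,0,m)$ is
its coefficient of $z^{d-1}$. By Lemma \ref{extreme},
\[
b(d,0,m)=m!\sum_{r=0}^{d-m}\left[\frac{\binom{m-1+r}{m-1}}{(m+r+1)^{m-1}}
-\frac{\binom{m-2+r}{m-1}}{(m+r)^{m-1}}\right].
\]
The sum telescopes, and we obtain (\ref{vertices}).
\end{proof}

For the rest of this section $P_n$ is the convex hull of $X_1,\dots,X_n$, with
$n>d$. Call a facet of $P_n$ a corner facet at $v_i$ if $v_i$ is the only
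vertex of $\Delta$ that its hyperplane separates from $P_n$. The special role
of the corners is already seen in \cite{AW}; we give a short proof of the
estimate we need.

\begin{lem}
\label{noncorner}
The expected number of facets of $P_n$ that are not corner facets is
$O((\log n)^{d-2})$.
\end{lem}
\begin{proof}
Take such a facet, and an affine function that defines it and is nonnegative
on $P_n$. At the cost of a factor $(d+1)\binom nd$ we may suppose that the
facet has vertices $X_1,\dots,X_d$ and that the minimum of the function on
$\Delta$ is attained at $v_0$. Scale the function so that this minimum is
$-1$. It is then given by the solution $a$ of $aM=\xi_0$, where
$M=(\xi_{il})_{1\le i,l\le d}$ and $\xi_0=(\xi_{01},\dots,\xi_{0d})$. All
$a_i\ge-1$, and the number $m$ of positive $a_i$ satisfies $1\le m\le d-1$.
Let $u=\prod_{a_i>0}(1+a_i)^{-1}$.

Using $e^{-\xi_{0l}}\le e^{-\xi_{0l}/2}$, we see that the density of $(M,a)$
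is at most
\[
|\det M|\exp\Bigl(-\sum_{i=1}^d\Bigl(1+\frac{a_i}2\Bigr)
\sum_{l=1}^d\xi_{il}\Bigr).
\]
Its integral over $M$ is $\E|\det M|\prod_i(1+a_i/2)^{-d-1}=O(u^{d+1})$. Each
of the remaining points has $\sigma_l(a)<0$ with probability at least $u$.
The nonpositive $a_i$ range over $[-1,0]$, so by Lemma \ref{beta} the expected
number in question is at most a constant times
\[
\sum_{m=1}^{d-1}h_{m-1}\left(\frac1d,\dots,\frac1n\right).
\]
Now apply (\ref{hasym}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0\le i\le d$ let $C_n^i$ be the convex hull of $P_n$ and the vertices of
$\Delta$ other than $v_i$. Its face numbers have the same distribution as those
of $C_n$. Let $\G_i$ be the set of corner facets of $P_n$ at $v_i$. The sets
$\G_i$ are disjoint, and $\G_i$ is also the set of facets of $C_n^i$ that
contain no vertex of $\Delta$. Let $B_i$ be the number of other facets of
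$C_n^i$, and let $B$ be the number of facets of $P_n$ that are not corner
facets. Since $B_0=1+\sum_{m<d}|Q^{[m]}|$, Proposition \ref{upgen} and
Lemma \ref{noncorner} show that $\E B_i$ and $\E B$ are $O((\log n)^{d-2})$.

Let $F$ be a $k$-face of a member of $\G_i$, and let $\Sigma$ be the set of
members of $\G_i$ that contain $F$. We claim that if $\Sigma$ is the set of
all facets containing $F$ in one of the polytopes $P_n$, $C_n^i$, then the
same is true in the other. Indeed, in that case every $(d-2)$-face that
contains $F$ and lies in one member of $\Sigma$ lies in two of them. In any
polytope each $(d-2)$-face lies in exactly two facets, and the facets
containing $F$ are connected through the $(d-2)$-faces containing $F$. This
proves the claim. We call such a face $F$ regular at $v_i$.

A $k$-face of $C_n^i$ that is not regular at $v_i$ lies in one of the facets
counted by $B_i$, so there are at most $2^dB_i$ of them. A $k$-face of $P_n$
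is regular at no more than one vertex. If it is regular at none, then either
it lies in a facet counted by $B$, or it lies in a member of some $\G_i$ and
is a face of $C_n^i$ that is not regular at $v_i$. Hence
\[
\Bigl|f_k(P_n)-\sum_{i=0}^df_k(C_n^i)\Bigr|
\le2^d\Bigl(B+\sum_{i=0}^dB_i\Bigr).
\]
Now $A_{d,d}(z)=\sum_jD_{d,j}z^j$, so Theorem \ref{chain} and (\ref{hasym})
give
\[
\E f_k(P_n)=\frac{d+1}{d!}\sum_{j=1}^{d-1}\binom j{d-1-k}D_{d,j}\,
(\log n)^{d-1}+O((\log n)^{d-2}).
\]
Compare this with (\ref{reitzner}), using $\flag(\Delta)=(d+1)!$.
\end{proof}

\begin{cor}
\label{symmetry}
For $1\le j\le d-1$ we have $D_{d,j}=D_{d,d-j}$.
\end{cor}
\begin{proof}
The $h$-vector $(\eta_0,\dots,\eta_d)$ of a simplicial $d$-polytope is the
solution of the triangular system $f_k=\sum_j\binom j{d-1-k}\eta_j$,
$-1\le k\le d-1$, where $f_{-1}=1$. By Theorem \ref{main},
\[
\frac{\E\eta_j(P_n)}{\flag(P)(\log n)^{d-1}}\to\frac{D_{d,j}}{d!^2},
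\]
and the Dehn--Sommerville equations \cite{Br} say that $\eta_j=\eta_{d-j}$.
\end{proof}

\section{Further results on the constants}
\subsection{Dimension 6}
Let $M$ be a $d\times d$ exponential matrix, and let $U$ be obtained by
dividing each column of $M$ by its sum. The columns of $U$ are independent
uniform points in the standard $(d-1)$-simplex, and $|\det U|$ is the relative
volume of the simplex they span. The column sums have mean $d$, and are
independent of $U$ and of each other. Since $M$ and its transpose have the
same law,
\[
D_{d,j}=d^d\,\E\bigl[\,|\det U|;\
\text{the first row of $U^{-1}$ has $j$ positive entries}\,\bigr].
\]
Summing over $j$ gives the second formula of (\ref{known}).

The first row of $U^{-1}$ lists the values, at the vertices of the standard
simplex, of an affine function that vanishes on the last $d-1$ random points.
Let $\beta_{d,j}$ be the integral of $|\det U|$ over the event that the
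hyperplane through these points separates $j$ prescribed vertices from the
others. By Corollary \ref{symmetry},
\[
D_{d,j}=\frac{d^d}2\binom dj\beta_{d,j}.
\]
The $\beta_{d,j}$ are Beck's section integrals. For $d=6$ his computation
\cite[\S4.4]{Be} gives
\begin{align*}
\beta_{6,2}&=\frac{12732911}{653456160000}
-\frac{1394234873\,\pi^2}{3353951824423200}
+\frac{1622\,\pi^4}{2707566616755},\\
V_5&=\frac{2207}{3265920}-\frac{244129\,\pi^2}{14522729760}
+\frac{73522\,\pi^4}{541513323351}.
\end{align*}
Put $\gamma_j=D_{6,j}/6!^2$. Then $\gamma_1=1/2016840$ by Lemma \ref{extreme},
while $\gamma_2=\frac{27}{40}\beta_{6,2}$ and
$2\gamma_1+2\gamma_2+\gamma_3=\frac9{100}V_5$. Hence
\begin{align*}
\gamma_2&=\frac{12732911}{968083200000}
-\frac{1394234873\,\pi^2}{4968817517664000}
+\frac{811\,\pi^4}{2005604901300},\\
\gamma_3&=\frac{146034151}{4356374400000}
-\frac{3546684881\,\pi^2}{3726613138248000}
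+\frac{2452\,\pi^4}{214886239425},
\end{align*}
and Theorem \ref{main} gives the three constants that were missing:
\begin{gather*}
c(6,1)=5\gamma_1+\gamma_2,\qquad c(6,2)=10\gamma_1+4\gamma_2+\gamma_3,\\
c(6,3)=10\gamma_1+7\gamma_2+3\gamma_3.
\end{gather*}
The limiting mean degree of a vertex is $52.04\ldots$. As $\pi$ is
transcendental, the formulas show that $\gamma_1,\gamma_2,\gamma_3$ are
linearly independent over $\Q$. So none of these three constants is a rational
linear combination of the two in (\ref{known}).

\subsection{Large dimension}
Let $g_j(t)=t^je^{-t}/(j-1)!$, and let $\tau_j=g_j(j)$ be its maximum on
$(0,\infty)$.

\begin{prop}
\label{rate}
For each fixed $j\ge1$, $\lim_{d\to\infty}D_{d,j}^{1/d}=\tau_j$.
\end{prop}
\begin{proof}
The case $j=1$ follows from Lemma \ref{extreme} and Stirling's formula, so let
$j\ge2$ and $N=d-j\ge3$. Write $\la=(\mu,1)=(-y,x)$, where
$y\in(0,\infty)^N$ and $x=(x_1,\dots,x_{j-1},1)$. By symmetry we may require
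the last entry of $\La$ to be its largest, and then Proposition \ref{hessian}
gives
\begin{equation}
\label{Dint}
D_{d,j}=j\binom dj(d-1)!\int_{(0,1)^{j-1}}\int_{(0,\infty)^N}
q(\la)\det W\,dy\,dx,
\end{equation}
with $W$ as in (\ref{W}). Put $y=Yz$, where $Y=\sum y_a$, and let
$z^*=\max z_a$. Then $dy=Y^{N-1}\,dY\,dz/(N-1)!$, where $dz$ is the uniform
probability measure on the simplex $\sum z_a=1$. The factor
$j\binom dj(d-1)!/(N-1)!$ is a polynomial in $d$ and does not affect the limit.

Let $s=\int\rho(\alpha,-\alpha\cdot\mu)\,d\alpha$, and from now on let $\alpha$
be a random vector with density $\rho(\alpha,-\alpha\cdot\mu)/s$. Then
$W=s\,\E[\alpha\alpha^{\mathsf T}]$. Let $\psi_x$ be the density of
$x\cdot\xi'$, where $\xi'\in\R^j$ is an exponential vector. For an exponential
vector $\xi\in\R^N$ we have
\[
s=\E\psi_x(y\cdot\xi).
\]
Since $x_j=1$ we have $\psi_x\le1$. Also $\xi'$ is the product of a gamma
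variable and an independent uniform point $U'$ of the standard simplex, so
\begin{equation}
\label{mixture}
t\psi_x(t)=\E g_j\bigl(t/(x\cdot U')\bigr)\le\tau_j.
\end{equation}

\emph{Upper bound.} The density of $\alpha$ is proportional to $e^{-L(\alpha)}$
on a convex cone in the positive orthant, where
$L(\alpha)=\sum\alpha_a-\alpha\cdot\mu\ge\sum\alpha_a$. Hence $L(\alpha)$ is a
gamma variable with mean and variance $d-1$, and it is independent of
$\alpha/L(\alpha)$. It follows that the covariance of $\alpha_a$ and
$L(\alpha)$ is $\E\alpha_a$. Thus $\Cov(\alpha)^{-1}\E\alpha$ is the
coefficient vector of $L$, and
\[
\det\E[\alpha\alpha^{\mathsf T}]=(1+\E L(\alpha))\det\Cov(\alpha)
=d\det\Cov(\alpha).
\]
Each $\alpha_a$ has a log-concave density on $(0,\infty)$ \cite{P}, so its
variance is at most $(\E\alpha_a)^2$ \cite{KPB}. Since
$\sum\E\alpha_a\le d-1$, Hadamard's inequality and the inequality of the means
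give $\det\Cov(\alpha)\le1$. As $q\le j$ and $s\le1$, the integrand in
(\ref{Dint}) is at most $jd\,s^{N+1}$.

By concavity, $\log(1+tz_a)\ge(z_a/z^*)\log(1+tz^*)$ for $t\ge0$. So
(\ref{mixture}) gives
\[
s\le\frac{\tau_j}Y\,\E\frac1{z\cdot\xi}
=\frac{\tau_j}Y\int_0^\infty\frac{dt}{\prod_a(1+tz_a)}
\le\frac{\tau_j}{Y(1-z^*)}.
\]
Also $s\le N/Y$, because the density of $y\cdot\xi$ is at most $1/\max y_a$.
Therefore
\begin{multline*}
\iint s^{N+1}Y^{N-1}\,dY\,dz\\
\le\tau_j^{N-2}\int\frac{dz}{(1-z^*)^{N-2}}
\int_0^\infty Y\min(1,N/Y)^3\,dY
\le\tau_j^{N-2}\cdot N(N-1)\cdot\frac32N^2,
\end{multline*}
where we used that each $z_a$ has density $(N-1)(1-t)^{N-2}$. Thus
$\limsup D_{d,j}^{1/d}\le\tau_j$.

\emph{Lower bound.} Restrict (\ref{Dint}) to the region where all
$x_a\ge1-1/d$, $j\le Y\le j+1/d$, and $z^*\le N^{-1/2}$. Its measure with
respect to $dx\,dY\,dz$ is $(1-o(1))d^{-j}$. All limits below are uniform on
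this region. The variance of $y\cdot\xi$ is at most $Y^2z^*$, so
$y\cdot\xi\to j$ in probability. Hence $q(\la)$ is bounded away from zero. By
(\ref{mixture}) and bounded convergence, $s\to\tau_j/j$ and
$\psi_x(y\cdot\xi)/s\to1$ in $L^2$.

Write $\alpha=(\alpha',\alpha'')\in\R^N\times\R^{j-1}$. The law of $\alpha'$
has density $\psi_x(y\cdot\xi)/s$ with respect to the law of $\xi$. For any
unit vector $w$, the variable $w\cdot(\xi-\E\xi)$ has mean 0, variance 1 and
fourth moment at most 9. By the Cauchy--Schwarz inequality, $w\cdot\alpha'$
then has variance $1+o(1)$, uniformly in $w$. So
$\det\Cov(\alpha')=e^{o(d)}$.

Given $\alpha'$, the vector $\alpha''$ has density proportional to
$\exp(-\sum(1-x_a)\alpha''_a)$ on the simplex $\alpha''\ge0$,
$\sum x_a\alpha''_a\le y\cdot\alpha'$. Since $y\cdot\alpha'\to j$ in
probability, the least eigenvalue of $\E\Cov(\alpha''\mid\alpha')$ is bounded
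away from zero. The Schur complement of $\Cov(\alpha')$ in $\Cov(\alpha)$ is
at least this matrix, so
\[
\det\Cov(\alpha)\ge\det\Cov(\alpha')\,\det\E\Cov(\alpha''\mid\alpha')
\ge e^{-o(d)}.
\]
On our region, then,
$Y^{N-1}q(\la)\det W\ge j^{N-1}(\tau_j/j)^{d-1}e^{-o(d)}$. This gives
$\liminf D_{d,j}^{1/d}\ge\tau_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
For $d\ge k+2$, Theorem \ref{main} and Corollary \ref{symmetry} give
\[
\frac{c(d,k)}{c(d,0)}=\sum_{j=1}^{k+1}\binom{d-j}{k+1-j}\frac{D_{d,j}}{D_{d,1}}.
\]
The binomial coefficients are polynomials in $d$, and
$\tau_{j+1}/\tau_j=(1+1/j)^{j+1}/e>1$. By Proposition \ref{rate} the $d$th
root of the sum tends to $\tau_{k+1}/\tau_1=(k+1)^{k+1}/(k!\,e^k)$.
\end{proof}

\end{document}
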